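\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,noline,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}

\title{Optimal Diameter, Radius and Eccentricity Approximations\\ in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For more than a decade, the fastest nearly $3/2$-approximation of the diameter in the CONGEST model has taken $\tilde O(\sqrt n+D)$ rounds, and it has been open whether the $\sqrt n$ term is necessary. The best lower bound that applies to this task is $\tilde\Omega(n^{1/3})$, due to Grossman, Khoury and Paz [\textit{DISC '20}]. We close this gap, together with the corresponding gaps for the radius and the eccentricities.

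Specifically, for unweighted undirected networks with $n$ nodes and every fixed $\eps>0$, we prove that $\tilde\Omega(\sqrt n)$ rounds are required for each of the following tasks, even when the diameter $D$ is constant and a constant additive error is allowed:
\begin{enumerate}[label=(\arabic*)]
\item A $(5/3-\eps)$-approximation of the diameter.
\item A $(5/3-\eps)$-approximation of the radius.
\item A $(2-\eps)$-approximation of all eccentricities.
\end{enumerate}
The bounds are also tight in $D$. Once $D$ exceeds a constant, the round complexity is $\tilde\Theta(\sqrt{n/D}+D)$ for every fixed ratio in $(3/2,5/3)$ for the diameter and the radius, and in $(5/3,2)$ for the eccentricities. For the eccentricities, this completes the trade-off between ratio and rounds, answering a question of Ancona et al.\ [\textit{OPODIS '20}].
\end{abstract}

\section{Introduction}

The eccentricity of a node is its distance from the node farthest from it. The largest eccentricity in a network is its diameter $D$, and the smallest is its radius $R$. These parameters govern how quickly information can spread, so it is natural to ask how quickly a network can estimate them.

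We study this question in the CONGEST model \cite{Peleg}. The network is a connected, unweighted, undirected graph on $n$ nodes with distinct $O(\log n)$-bit identifiers. Time is divided into synchronous rounds, and in one round each edge carries $O(\log n)$ bits in each direction. Local computation is free, and nodes may use randomness.

An \emph{$(\alpha,\beta)$-approximation} of a quantity $q$ is a value between $q$ and $\alpha q+\beta$. When $\beta=0$ we call it an $\alpha$-approximation. The additive term matters, because the known sublinear algorithms with ratio below $2$ all lose one through rounding. A lower bound that is meant to match them must tolerate it. We first review what is known.

\subparagraph{Diameter} The diameter can be computed exactly in $O(n)$ rounds \cite{HW,PRT}. This is optimal up to logarithmic factors \cite{FHW}, and remains so for every ratio below $3/2$ \cite{ACK,BK}. A sequence of papers \cite{HW,PRT,LP} led to the algorithm of Holzer, Peleg, Roditty and Wattenhofer \cite{HPRW}. It returns a value between $\lfloor 2D/3\rfloor$ and $D$, which yields a $(3/2,1)$-approximation, in $O(\sqrt{n\log n}+D)$ rounds. They also gave a $(3/2+\eps)$-approximation in $\tilde O(\sqrt{n/(\eps D)}+D)$ rounds. Ancona, Censor-Hillel, Dalirrooyfard, Efron and Vassilevska Williams \cite{Ancona}, implementing an algorithm of Cairo, Grossi and Rizzi \cite{CGR}, obtained ratio $2-2^{-k}$, with an additive error, in $\tilde O(n^{1/(k+1)}+D)$ rounds.

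The closest earlier work to ours is that of Grossman, Khoury and Paz \cite{GKP}. Using generalized polygons, they proved lower bounds of $\tilde\Omega(n^{1/3})$, $\tilde\Omega(n^{1/4})$ and $\tilde\Omega(n^{1/6})$ for ratios below $5/3$, $7/4$ and $11/6$, all of which tolerate an additive error. They also showed that telling diameter $3$ from diameter $5$ takes $\tilde\Omega(n)$ rounds, but an additive error erases that gap. The complexity of a $(3/2,1)$-approximation was thus left between $n^{1/3}$ and $n^{1/2}$.

\subparagraph{Radius and Eccentricities} Abboud, Censor-Hillel and Khoury \cite{ACK} proved that $\tilde\Omega(n)$ rounds are needed below ratio $3/2$ for the radius, and below ratio $5/3$ for the eccentricities. The gaps in their constructions grow with a free path-length parameter, so these bounds tolerate a constant additive error. At ratios $3/2$ and $5/3$, respectively, $\tilde O(\sqrt n+D)$ rounds suffice up to an additive error \cite{Ancona}. Ancona et al.\ state as an open problem the round complexity for ratios in $[3/2,2)$ for the diameter and the radius, and in $(5/3,3)$ for the eccentricities.

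\subparagraph{Related Work} The distributed algorithms descend from the sequential ones of \cite{ACIM,RV,CLRSTV}. On graphs with $m$ edges, a sequential algorithm needs $m^{3/2-o(1)}$ time to approximate the diameter below ratio $5/3$, assuming the Strong Exponential Time Hypothesis \cite{BRSVW,Li}. In the quantum CONGEST model, Le Gall and Magniez \cite{LM} sped up the algorithm of \cite{HPRW} to $\tilde O((nD)^{1/3}+D)$ rounds. Censor-Hillel, Paz and Perry \cite{CPP} showed that the diameter can be certified up to ratio $3/2$ by a proof-labeling scheme with $\tilde O(\sqrt n)$-bit labels.

\medskip
We show that the $\sqrt n$-round algorithms are optimal for all three parameters. Our contribution is the lower bounds, which are unconditional and hold for randomized algorithms.

\subparagraph{Diameter} For every $L\ge2$, distinguishing diameter at most $6L+6$ from diameter at least $10L$ requires $\tilde\Omega(\sqrt{n/L})$ rounds (Theorem~\ref{thm:diam}). Hence both algorithms of \cite{HPRW} are optimal up to polylogarithmic factors, the second for every fixed $\eps<1/6$. They remain optimal even against algorithms with any fixed ratio below $5/3$.

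\subparagraph{Radius} We prove the same bound, with the same gap, for the radius (Theorem~\ref{thm:rad}). Together, the two theorems settle the problem of \cite{Ancona} for all ratios in $[3/2,5/3)$. They do not cover the ratios in $[5/3,2)$.

\subparagraph{Eccentricities} A simpler construction shows that every ratio below $2$ requires $\tilde\Omega(\sqrt n)$ rounds (Theorem~\ref{thm:ecc}). Combined with the earlier results, this determines the complexity of $(\alpha,1)$-approximating all eccentricities for every fixed $\alpha\ge1$. On networks of polylogarithmic diameter it is $\tilde\Theta(n)$ for $\alpha<5/3$, it is $\tilde\Theta(\sqrt n)$ for $5/3\le\alpha<2$, and it is polylogarithmic for $\alpha\ge2$.

\subparagraph{Consequences} On networks of small diameter, the quantum algorithm of \cite{LM} is polynomially faster than every classical algorithm for the same task. The bound $\tilde\Omega(n^{1/3})$ could not show this. We also prove that the label size in \cite{CPP} is optimal up to polylogarithmic factors (Theorem~\ref{thm:pls}).

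\section{Preliminaries}

We write $d(u,v)$ for distance, $d(v,S)=\min_{s\in S}d(v,s)$, and $\ecc(v)=\max_u d(v,u)$. We let $[N]=\{1,\dots,N\}$. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides factors polylogarithmic in $n$.

For the diameter and the radius, every vertex outputs an estimate. For the eccentricities, every vertex outputs an estimate of its own eccentricity. A run succeeds if all outputs are valid. The algorithms succeed with high probability, that is, with probability $1-O(n^{-\kappa})$ for any chosen constant $\kappa$. The lower bounds hold already for success probability $2/3$, even if the vertices share random bits and know $n$ and the identifiers of their neighbors.

We use two standard facts.

\begin{lemma}[\cite{HW,LP}]\label{lem:bfs}
Given a set $S$ of sources, in $O(|S|+D)$ rounds every vertex $v$ can learn $d(v,s)$ for all $s\in S$.
\end{lemma}

By pipelining over a BFS tree, every vertex can then learn $\ecc(s)$ for all $s\in S$ within the same bound.

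\begin{lemma}\label{lem:hit}
Let $W\subseteq V$ and $0<m\le|W|$. Let $S$ contain each vertex of $W$ independently with probability $\min(1,(\kappa+2)\ln n/m)$. With probability $1-O(n^{-\kappa-1})$, we have $|S|=O(|W|\log n/m)$, and for every $w\in V$, fewer than $m$ vertices $u\in W$ satisfy $d(w,u)<d(w,S)$.
\end{lemma}

\begin{proof}
The size bound is Chernoff's inequality. For a fixed $w$, sort $W$ by distance from $w$. The first $\lceil m\rceil$ vertices all miss $S$ with probability at most $n^{-\kappa-2}$. If one of them is in $S$, then only the vertices preceding it can be closer to $w$ than $S$. Take a union bound over $w$.
\end{proof}

\section{Upper Bounds}

In this section we record the upper bounds in the form that our lower bounds match. The algorithms are known ones or routine adaptations of them, and we include proofs for completeness.

\subsection{Overview}

The first algorithm follows \cite{RV,CLRSTV,HPRW}. It searches from a random sample, from the vertex $w$ farthest from the sample, and from the vertices that are closer to $w$ than the sample is. When an additive error $\beta$ is allowed, the sources other than $w$ can be taken from a set of $O(n/\beta)$ vertices, so $\tilde O(\sqrt{n/\beta})$ searches suffice. The second algorithm achieves ratio $2$ for the eccentricities. It is the halving procedure of \cite{BRSVW,CG}, implemented as in \cite{Ancona} with BFS as the shortest-path routine.

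\subsection{The Approximation Algorithm}

Let $1\le\beta\le n$ be an integer, and put $\rho=\lfloor(\beta-1)/2\rfloor$. Build a BFS tree and group the vertices by their depth modulo $\rho+1$. Let $U$ consist of the root and a smallest of the $\rho+1$ groups, which may be empty. Then $|U|\le 2n/\beta+1$, and every vertex is within distance $\rho$ of $U$. Computing $U$ and $|U|$ takes $O(D)$ rounds by pipelined counting.

\medskip
\begin{algorithm}[H]
\caption{Approximating the diameter, the radius and the eccentricities}
\DontPrintSemicolon
Sample $S\subseteq U$ as in Lemma~\ref{lem:hit}, with $m=\sqrt{|U|}$.\;
Find a vertex $w$ that maximizes $d(w,S)$, and let $h=d(w,S)$.\;
Let $Z=S\cup\{w\}\cup\{u\in U: d(w,u)<h\}$.\;
Every vertex $v$ learns $d(v,z)$ and $\ecc(z)$ for all $z\in Z$.\;
Output $\hat D=\frac32\max_{z\in Z}\ecc(z)+\rho+\frac12$ and $\hat R=\min_{z\in Z}\ecc(z)$.\;
Every vertex $v$ computes $g_v=\max_{z\in Z}\max\big(d(v,z),\,\ecc(z)-d(v,z)\big)$ and outputs $\frac53 g_v+2\rho+1$.\;
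\end{algorithm}

\subparagraph{Correctness.} All three guarantees come from the following claim.

\begin{claim}\label{clm:near}
Every vertex $v$ satisfies $d(v,Z)\le h$ and $d(v,Z)\le\max(\rho,\ d(w,v)-h+2\rho+1)$. In particular, $d(v,Z)\le d(w,v)/2+\rho+1/2$.
\end{claim}

\begin{proof}
The first bound holds by the choice of $w$, and it implies the second if $h\le\rho$. Otherwise, take the vertex at distance $\min(d(w,v),h-\rho-1)$ from $w$ on a shortest path to $v$, and let $u\in U$ be within distance $\rho$ of it. Then $d(w,u)<h$, so $u\in Z$, and $d(v,u)$ satisfies the second bound. The last assertion is trivial if $d(v,Z)\le\rho$, and otherwise follows by averaging the two bounds.
\end{proof}

If $\ecc(v)=D$, then $D\le d(v,Z)+\max_z\ecc(z)\le\hat D\le\frac32D+\beta$, because $d(w,v)\le\ecc(w)$ and $w\in Z$. If $\ecc(v)=R$, then $R\le\hat R\le R+d(v,Z)\le\frac32R+\beta$.

Now let $v$ be arbitrary. The triangle inequality gives $g_v\le\ecc(v)$, so the output of $v$ is at most $\frac53\ecc(v)+\beta$. Considering a source nearest to the vertex farthest from $v$, and a source nearest to $v$, we get
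\[
\ecc(v)\le g_v+h\qquad\text{and}\qquad \ecc(v)\le g_v+2d(v,Z).
\]
If $d(v,Z)\le\rho$, the second inequality shows that the output is at least $\ecc(v)$. Otherwise, Claim~\ref{clm:near} and $d(w,v)\le g_v$ turn it into $\ecc(v)\le 3g_v-2h+4\rho+2$. Adding twice the first inequality gives $3\ecc(v)\le5g_v+4\rho+2$, with the same conclusion.

\subparagraph{Complexity.} By Lemma~\ref{lem:hit}, $|Z|=\tilde O(\sqrt{n/\beta})$ with high probability. By Lemma~\ref{lem:bfs}, the algorithm takes $O(|Z|+D)$ rounds.

\begin{theorem}\label{thm:upper}
With high probability, $(3/2,\beta)$-approximations of the diameter and the radius, and $(5/3,\beta)$-approximations of all eccentricities, can be computed in $\tilde O(\sqrt{n/\beta}+D)$ rounds. If $0<\eps\le1$ and $D\ge4/\eps$, the ratios $3/2+\eps$ and $5/3+\eps$ can be achieved without additive error in $\tilde O(\sqrt{n/(\eps D)}+D)$ rounds.
\end{theorem}

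\begin{proof}
Only the second statement remains. Let $D'\in[D/2,D]$ be the depth of the BFS tree, and take $\beta=\lfloor\eps D'/2\rfloor\ge1$. Every eccentricity is at least $D/2$, and hence at least $\beta/\eps$.
\end{proof}

\subsection{Eccentricities at Ratio Two}

\begin{lemma}[cf.\ \cite{BRSVW,CG,Ancona}]\label{lem:two}
With high probability, $2$-approximations of all eccentricities can be computed in $\tilde O(D)$ rounds.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices that have no output yet. Sample $S\subseteq W$ as in Lemma~\ref{lem:hit} with $m=|W|/2$, find a vertex $w\in V$ farthest from $S$, and let $h=d(w,S)$. Every $v\in W$ with $d(v,w)\ge h$ outputs $h+\max_{s\in S}d(v,s)$. Each of the two terms is at most $\ecc(v)$. Their sum is at least $\ecc(v)$, since every vertex is within distance $h$ of $S$. With high probability, such an iteration takes $O(\log n+D)$ rounds and halves $W$, so $O(\log n)$ iterations suffice.
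\end{proof}

\section{Lower Bounds}

We now prove the matching lower bounds. We begin with the diameter, then reuse its construction for the radius, and finally treat the eccentricities. Throughout, $L\ge2$ is an integer and $n\ge CL$, where $C$ is a sufficiently large absolute constant.

\paragraph{Two-Party Communication.}
Alice holds a set $A\subseteq[N]^2$ and Bob holds a set $B\subseteq[N]^2$. We refer to the coordinates of a pair $(a,c)$ as its \emph{row} and \emph{column}. A pair is \emph{missing} if it lies in neither set, and a row is \emph{full} if none of its pairs is missing. Each of the following problems requires $\Omega(N^2)$ bits of communication, even with shared randomness and error probability $1/3$:
\begin{itemize}
\item Deciding whether some pair is missing. This is \textsc{Set Disjointness} on the complements of $A$ and $B$ \cite{KS,Razborov}.
\item Deciding whether every row has a missing pair. This is the \textsc{Tribes} function of the complements \cite{JKS}.
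\end{itemize}
Reductions of this kind were introduced for the diameter in \cite{FHW}. \textsc{Tribes} was used for the weighted radius in \cite{Ancona}.

\paragraph{High-Level Intuition.}
Take the complete bipartite graph between rows and columns, and replace each edge by a long path, whose length we call one unit. Keep the path if Alice or Bob holds the corresponding pair. This encodes $N^2$ bits in about $N^2$ vertices, and the players share only $2N$ of them, which suggests a bound of $N\approx\sqrt n$ rounds. However, a missing pair only raises the diameter from $2$ to $3$. Grossman, Khoury and Paz \cite{GKP} enlarge the gap by starting from a sparser graph of higher girth, at the cost of a smaller exponent. We keep the complete bipartite graph.

Attach a tail of one unit to every row and column. The tips of row $a$ and column $c$ are now at distance $3$ or $5$, depending on whether $(a,c)$ is missing. To have diameter $3$ when nothing is missing, we must add shortcuts between the rows, and between the columns. Since an additive error is allowed, the shortcuts are long paths, and their interior vertices cause a difficulty. Consider the midpoint of a route of length $3$ between the tips of rows $a$ and $a'$. It must be within distance $3$ of the tip of column $c$ when nothing is missing. Yet it must be at distance at least $7/2$ from that tip if \emph{either} $(a,c)$ or $(a',c)$ is missing, although a shortest route between them uses only one of these two pairs.

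We resolve this by giving every pair its own two tails, labeled by a binary word. Every row and column is split into $O(\log N)$ vertices, one for each literal, and a tail is attached only to the literals of its word. A shortcut always connects opposite literals. A given column tail can therefore be reached quickly from exactly one side of each row shortcut. One side is enough to keep the diameter small, and the lack of a second side keeps the shortcut from serving as a detour. The literals are a form of the bit gadget of \cite{ACK}, and the coordinates in the sequential reductions of \cite{BRSVW,Li} play a similar role.

\subsection{From Set Systems to Networks}

A \emph{set system} $\cH$ consists of \emph{points} and of a multiset of \emph{blocks}, each of which is a set of at least two points. The graph $G_L(\cH)$ has a vertex for every point and a \emph{spider} for every block. The spider consists of a new vertex, connected to each point of the block by a path of $L$ edges called a \emph{leg}. The points of the block count as vertices of its spider.

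Two blocks are \emph{joined} if some block intersects both. A \emph{leveling} is an integer function on the points whose values on any one block differ by at most $1$.

\begin{lemma}\label{lem:spider}
The following hold in $G_L(\cH)$.
\begin{enumerate}[label=(\alph*)]
\item Vertices on the spiders of two joined blocks are at distance at most $6L$.
\item If $\phi$ is a leveling, then $d(p,q)\ge2L\,|\phi(p)-\phi(q)|$ for all points $p,q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two vertices of one spider are within distance $2L$. Applying this three times gives (a). Two consecutive points on a simple path belong to a common block, and the path has exactly $2L$ edges between them. This gives (b).
\end{proof}

Each of our constructions specifies a set $T$ of points called \emph{terminals}, a collection of \emph{fixed} blocks, and, for each pair in $[N]^2$, some blocks called the \emph{links} of that pair. A link consists of two terminals. The system $\cH(A,B)$ contains the fixed blocks, one copy of the links of each pair in $A$, and another copy of the links of each pair in $B$. In each construction, the fixed blocks alone put all points within distance $O(L)$ of one another.

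Let $\sigma$ be the sum of the block sizes when $A=B=[N]^2$. We always take $N$ to be the largest integer for which $3\sigma L\le n$.

\paragraph{The network.}
We obtain the network $G(A,B)$ from $G_L(\cH(A,B))$ by two modifications, which make the cut small and the vertex set independent of the input.

First, for each terminal $t$ we add a \emph{twin} $t'$ and the edge $\{t,t'\}$. The legs of Bob's links end at the twins instead of at the terminals.

Second, we fix a terminal $t_0$. For every pair outside $A$, the vertices that would have formed the interiors of Alice's spiders for that pair become leaves attached to $t_0$. For every pair outside $B$, we do the same with Bob's spiders and $t_0'$. There are now at most $3\sigma L$ vertices, and we attach further leaves to $t_0$ until there are exactly $n$.

Bob owns the twins and the vertices reserved for his links, and Alice owns the rest. Let $\pi$ map each twin to its terminal, each added leaf to $t_0$, and every other vertex to itself. Then $\pi$ maps the vertices of $G(A,B)$ onto those of $G_L(\cH(A,B))$.

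\begin{lemma}\label{lem:network}
The network $G(A,B)$ has $n$ vertices and diameter between $2L$ and $CL$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If $\pi(p)$ and $\pi(q)$ are at distance $\delta$ in $G_L(\cH(A,B))$, then $p$ and $q$ are at distance at least $\delta$ in $G(A,B)$. If $\delta\le6L$, they are at distance at most $\delta+6$.
\item If the outputs of Alice's vertices in an $r$-round algorithm decide one of the two communication problems above, then $r=\Omega(N^2/(|T|\log n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi$ sends each edge to an edge or to a single vertex, so it does not increase distances. Conversely, a shortest path of length $\delta$ in $G_L(\cH(A,B))$ contains at most $\delta/(2L)+1$ points. It lifts to $G(A,B)$ with at most one twin edge at each of these points and at most one leaf edge at each end. This proves (a), and also the bounds on the diameter.

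The only edges between the two players are the $|T|$ twin edges, and each player knows all edges incident to the vertices that he or she owns. They can thus simulate a round with $O(|T|\log n)$ bits, which proves (b).
\end{proof}

\subsection{The Lower Bound Construction}\label{sec:diam}

\paragraph{Literals and words.}
Let $\ell=\lceil2\log_2N\rceil+1$. A \emph{literal} is an element $\lambda=(i,b)$ of $[\ell]\times\{0,1\}$, and its \emph{opposite} is $\bar\lambda=(i,1-b)$. A \emph{word} is a set of literals that contains $(1,0)$ and contains exactly one literal out of every two opposite ones. There are $2^{\ell-1}\ge N^2$ words. Any two words share a literal. For distinct words $s,s'$, there is a literal $\lambda\in s$ with $\bar\lambda\in s'$.

\paragraph{The core.}
The terminals are $u_{a,\lambda}$ and $v_{c,\lambda}$, for all rows $a$, columns $c$ and literals $\lambda$. There are two further points, $o_u$ and $o_v$. The fixed blocks of the core are
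\[
O=\{o_u,o_v\},\qquad
P(a,a',\lambda)=\{o_u,\,u_{a,\lambda},\,u_{a',\bar\lambda}\},\qquad
Q(c,c',\lambda)=\{o_v,\,v_{c,\lambda},\,v_{c',\bar\lambda}\},
\]
for all $a,a',c,c'\in[N]$, not necessarily distinct, and all $\lambda$. The names $P(a,a',\lambda)$ and $P(a',a,\bar\lambda)$ refer to the same block, and likewise for $Q$. The links of the pair $(a,c)$ are the $2\ell$ blocks
\[
K(a,c,\lambda)=\{u_{a,\lambda},\,v_{c,\lambda}\}.
\]

\paragraph{The ends.}
For a row $a$, a column $c$ and a word $s$, define the \emph{left end} and the \emph{right end}
\[
X(a,s)=\{x_{a,s}\}\cup\{u_{a,\lambda}:\lambda\in s\},\qquad
Y(c,s)=\{y_{c,s}\}\cup\{v_{c,\lambda}:\lambda\in s\}.
\]
Here $x_{a,s}$ and $y_{c,s}$ are new points, called \emph{tips}. The next two claims concern any system consisting of the core and a collection of ends, added as fixed blocks, in which distinct left ends have distinct words.

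\begin{claim}\label{clm:reach}
If row $a$ is full, then every left end $X(a,s)$ in the system is joined to every block.
\end{claim}

\begin{proof}
A block is joined to itself. For each other block, we exhibit a block that intersects both it and $X(a,s)$. The links used below are all in row $a$, so they are present.
\begin{itemize}
\item For $O$ or a $P$-block, use $P(a,a,\lambda)$ with any $\lambda\in s$. It contains $o_u$.
\item For another left end $X(a',s')$, use $P(a,a',\lambda)$ with $\lambda\in s$ and $\bar\lambda\in s'$.
\item For a right end $Y(c,s')$, use $K(a,c,\lambda)$ with $\lambda\in s\cap s'$.
\item For $Q(c,c',\lambda)$, use $K(a,c,\lambda)$ if $\lambda\in s$, and $K(a,c',\bar\lambda)$ otherwise.
\item For a link $K(a',c,\lambda)$, use $K(a,c,\lambda)$ if $\lambda\in s$, and $P(a,a',\bar\lambda)$ otherwise.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{clm:level}
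Suppose that $(a,c)$ is missing and that the ends $X(a,s)$ and $Y(c,s)$ are in the system. Then the following function $\phi_{a,c,s}$ is a leveling.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l}
Level & Points\\\hline
$0$ & $x_{a,s}$\\
$1$ & $u_{a,\lambda}$ with $\lambda\in s$\\
$2$ & $o_u$;\ \ all $u_{a',\lambda}$ with $\lambda\notin s$;\ \ $v_{c',\lambda}$ with $\lambda\in s$, $c'\ne c$;\ \ the other left tips\\
$3$ & $o_v$;\ \ all $v_{c',\lambda}$ with $\lambda\notin s$;\ \ $u_{a',\lambda}$ with $\lambda\in s$, $a'\ne a$;\ \ the other right tips\\
$4$ & $v_{c,\lambda}$ with $\lambda\in s$\\
$5$ & $y_{c,s}$
\end{tabular}
\end{center}
\end{claim}

\begin{proof}
A block whose points all have level $2$ or $3$ satisfies the condition. A block with a point of level $0$ or $1$ is of one of four kinds.
\begin{itemize}
\item The end $X(a,s)$. Its levels are $0$ and $1$.
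\item An end $X(a,s')$ with $s'\ne s$. Its tip has level $2$, and every $u_{a,\lambda}$ has level $1$ or $2$.
\item A block $P(a,a',\lambda)$ with $\lambda\in s$. Since $\bar\lambda\notin s$, both $o_u$ and $u_{a',\bar\lambda}$ have level $2$.
\item A link $K(a,c',\lambda)$ with $\lambda\in s$. Since $(a,c)$ is missing, $c'\ne c$, so $v_{c',\lambda}$ has level $2$.
\end{itemize}
Blocks with a point of level $4$ or $5$ are handled in the same way, after exchanging left with right and level $i$ with level $5-i$.
\end{proof}

\paragraph{The system for the diameter.}
Assign distinct words $s_{a,c}$ to the pairs $(a,c)\in[N]^2$. Add to the core the ends $X(a,s_{a,c})$ and $Y(c,s_{a,c})$ for all pairs.

\begin{claim}\label{clm:diam}
If no pair is missing, then $G_L(\cH(A,B))$ has diameter at most $6L$. Otherwise, its diameter is at least $10L$.
\end{claim}

\begin{proof}
If $(a,c)$ is missing and $s=s_{a,c}$, then Claim~\ref{clm:level} and Lemma~\ref{lem:spider}(b) give $d(x_{a,s},y_{c,s})\ge10L$.

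Assume that no pair is missing. Every vertex lies on a spider, so by Lemma~\ref{lem:spider}(a) we need only consider two blocks that are not joined. A left end is joined to every block by Claim~\ref{clm:reach}. So is a right end, since this system is symmetric between rows and columns. Any two fixed blocks of the core are joined by $O$. A link $K(a,c,\lambda)$ is joined to $O$ and to every $P$-block by $P(a,a,\lambda)$, and to every $Q$-block by $Q(c,c,\lambda)$.

It remains to consider two links $\{u,v\}$ and $\{\tilde u,\tilde v\}$, which may be two copies of the same link. Take the closed walk
\[
u\to v\to o_v\to\tilde v\to\tilde u\to o_u\to u,
\]
in which each step crosses one spider and the first and fourth steps cross the two links. It has length $12L$ and visits all vertices of both link spiders. Any two of these vertices are therefore within distance $6L$.
\end{proof}

\begin{theorem}\label{thm:diam}
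Distinguishing diameter at most $6L+6$ from diameter at least $10L$ requires $\Omega(\sqrt{n/L}\,/\log^{5/2}n)$ rounds, even on $n$-vertex networks of diameter between $2L$ and $CL$.
\end{theorem}

\begin{proof}
By Claim~\ref{clm:diam} and Lemma~\ref{lem:network}(a), such an algorithm, run on $G(A,B)$, decides whether some pair is missing. Here $\sigma=O(N^2\log N)$, so $N=\Omega(\sqrt{n/(L\log n)})$. Since $|T|=4N\ell=O(N\log n)$, Lemma~\ref{lem:network}(b) gives a bound of $\Omega(N/\log^2n)$ rounds.
\end{proof}

\subsection{The Radius Construction}

For the radius, the hard case must give \emph{every} vertex a large eccentricity, including the vertices in the middle of a shortcut. We use the standard device of gluing two copies of a graph along the candidate centers. For the shortcuts, we exploit the symmetry between the $P$-blocks and the $Q$-blocks.

Assign distinct words $s_a$ to the rows. A \emph{half} consists of the core, the left ends $X(a,s_a)$ for all $a$, and the right ends $Y(c,s_a)$ for all $a$ and $c$. Take two halves, and identify the two copies of each left tip $x_a:=x_{a,s_a}$. The terminals, and the links of each pair, are those of both halves together.

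\begin{claim}\label{clm:rad}
If some row is full, then $G_L(\cH(A,B))$ has radius at most $6L$. Otherwise, its radius is at least $10L$.
\end{claim}

\begin{proof}
If row $a$ is full, then Claim~\ref{clm:reach} and Lemma~\ref{lem:spider}(a), applied in each half, give $\ecc(x_a)\le6L$.

Otherwise, choose a missing pair $(b,c_b)$ in every row $b$. Let $\phi_b$ be equal to $\phi_{b,c_b,s_b}$ on each half. The two definitions agree on the shared tips, so $\phi_b$ is a leveling of the whole system. Thus
\[
d(x_b,p)\ge2L\,\phi_b(p)\qquad\text{for every row $b$ and point $p$.}
\]
Let $w$ be any vertex. By symmetry, assume that it lies on the spider of a block $F$ in the first half. Every path from $w$ to the second half passes through a left tip. It is therefore enough to find a vertex $z$ in the second half such that
\begin{equation}\label{eq:far}
d(x_b,w)+d(x_b,z)\ge10L\qquad\text{for every row $b$.}
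\end{equation}

\medskip\noindent\textbf{Case 1: $F$ is not a $P$-block.}
The only points with $\phi_b<2$ are $x_b$ and points of the form $u_{b,\lambda}$. The block $F$ contains such points for at most one row. Call this row $a$, choosing $a$ arbitrarily if there is none. Let $z$ be the tip $y_{c_a,s_a}$ in the second half.

For $b=a$ we have $\phi_a(z)=5$, which gives \eqref{eq:far}. For $b\ne a$, every path from $x_b$ to $w$ visits a point of $F$, so $d(x_b,w)\ge4L$. Also $d(x_b,z)\ge6L$, since every right tip has level at least $3$. This again gives \eqref{eq:far}.

\medskip\noindent\textbf{Case 2: $F$ is a $P$-block.}
Define a map $\mu$ from the first half to the second by $\mu(o_u)=o_v$ and $\mu(u_{a,\lambda})=v_{c_a,\lambda}$. It sends $P(a,a',\lambda)$ bijectively onto the block $Q(c_a,c_{a'},\lambda)$. For every row $b$ and every point $p$ in its domain,
\begin{equation}\label{eq:mirror}
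\phi_b(p)+\phi_b(\mu(p))\ge5.
\end{equation}
Indeed, the two levels are $2$ and $3$ if $p=o_u$, or if $p=u_{a,\lambda}$ with $\lambda\notin s_b$. If $p=u_{a,\lambda}$ with $\lambda\in s_b$, they are $1$ and $4$ when $a=b$, and they are $3$ and at least $2$ when $a\ne b$.

Say that $w$ lies on the leg of $p\in F$, at distance $\tau\le L$ from $p$. Let $z$ be the vertex of the spider of $\mu(F)$ that lies on the leg of $\mu(p)$, at distance $\tau$ from $\mu(p)$.

Fix a row $b$, and let $q$ be the last point on a shortest path from $x_b$ to $w$. Then $q\in F$, and the rest of the path has length $\tau$ if $q=p$ and $2L-\tau$ otherwise. Define $q'\in\mu(F)$ in the same way for $z$. If $q=p$ and $q'=\mu(p)$, then \eqref{eq:far} follows from \eqref{eq:mirror}. Otherwise, the two remaining lengths add up to $2L$ or to $4L-2\tau\ge2L$. Since $q'$ and $\mu(q)$ lie in one block,
\[
\phi_b(q)+\phi_b(q')\ge\phi_b(q)+\phi_b(\mu(q))-1\ge4 .
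\]
The left side of \eqref{eq:far} is then at least $8L+2L$.
\end{proof}

\begin{theorem}\label{thm:rad}
Distinguishing radius at most $6L+6$ from radius at least $10L$ requires $\Omega(\sqrt{n/L}\,/\log^{5/2}n)$ rounds, even on $n$-vertex networks of diameter between $2L$ and $CL$.
\end{theorem}

\begin{proof}
Since $\pi$ is onto, Claim~\ref{clm:rad} and Lemma~\ref{lem:network}(a) show that $G(A,B)$ has radius at most $6L+6$ if some row is full, and at least $10L$ otherwise. The algorithm thus decides \textsc{Tribes}. As before, $\sigma=O(N^2\log N)$ and $|T|=O(N\log n)$, and Lemma~\ref{lem:network}(b) gives the bound.
\end{proof}

\subsection{The Eccentricity Construction}

Here only the row vertices need small eccentricities, so no shortcuts or literals are required. The points are $u_a$, $v_c$ and $y_c$ for $a,c\in\{0,1,\dots,N\}$, and the terminals are the $u_a$ and the $v_c$. The fixed blocks are $\{v_c,y_c\}$ for all $c$, and $\{u_a,v_c\}$ whenever $a=0$ or $c=0$. The only link of a pair $(a,c)\in[N]^2$ is $\{u_a,v_c\}$.

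\begin{claim}\label{clm:ecc}
In $G_L(\cH(A,B))$, if no pair is missing, then $\ecc(u_a)\le4L$ for all $a$. If $(a,c)$ is missing, then $\ecc(u_a)\ge8L$.
\end{claim}

\begin{proof}
If no pair is missing, then $u_a$ shares a block with every $v_c$, and every block contains some $v_c$. If $(a,c)$ is missing, give level $0$ to $u_a$, level $1$ to $v_{c'}$ and $y_{c'}$ for $c'\ne c$, level $2$ to $u_{a'}$ for $a'\ne a$, level $3$ to $v_c$, and level $4$ to $y_c$. This is a leveling, so $d(u_a,y_c)\ge8L$.
\end{proof}

\begin{theorem}\label{thm:ecc}
Suppose that an algorithm lets every vertex distinguish eccentricity at most $4L+6$ from eccentricity at least $8L$. Then it requires $\Omega(\sqrt{n/L}\,/\log n)$ rounds, even on $n$-vertex networks of diameter between $2L$ and $CL$.
\end{theorem}

\begin{proof}
Alice owns all the vertices $u_a$. By Claim~\ref{clm:ecc} and Lemma~\ref{lem:network}(a), their outputs decide whether some pair is missing. Now $\sigma=O(N^2)$ and $|T|=O(N)$, so $N=\Omega(\sqrt{n/L})$, and Lemma~\ref{lem:network}(b) applies.
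\end{proof}

\subsection{Tight Bounds for Approximation}

Let $(\alpha_0,\alpha_1)=(3/2,5/3)$ for the diameter and for the radius, and let $(\alpha_0,\alpha_1)=(5/3,2)$ for the eccentricities.

\begin{theorem}\label{thm:main}
Consider any of the three problems, and fix $\alpha\in[\alpha_0,\alpha_1)$. There is a constant $C_\alpha$ for which the following hold.
\begin{enumerate}
\item For all integers $\beta\ge1$ and $n\ge C_\alpha\beta$, an $(\alpha,\beta)$-approximation can be computed in $\tilde O(\sqrt{n/\beta}+D)$ rounds. It requires $\tilde\Omega(\sqrt{n/\beta})$ rounds, even when $D=\Theta(\beta)$.
\item If $\alpha>\alpha_0$, then for all integers $L\ge C_\alpha$ and $n\ge CL$, the round complexity of an $\alpha$-approximation on $n$-vertex networks of diameter between $2L$ and $CL$ is $\tilde\Theta(\sqrt{n/L}+L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}.

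For the first lower bound, in the case of the diameter or the radius, take $L=\lceil(\beta+11)/(10-6\alpha)\rceil=\Theta(\beta)$. Then $\alpha(6L+6)+\beta<10L$, so Theorems~\ref{thm:diam} and~\ref{thm:rad} apply. For the eccentricities, take $L=\lceil(\beta+13)/(8-4\alpha)\rceil$. Then $\alpha(4L+6)+\beta<8L$, so Theorem~\ref{thm:ecc} applies.

The same inequalities hold with $\beta=0$ for all large $L$, which gives the term $\sqrt{n/L}$ in the second statement. For the term $L$, take a path that starts at a vertex $v$ and has either $2L$ or $10L$ edges. Attach all remaining vertices as leaves to its other end. The diameter, the radius and $\ecc(v)$ each differ by a factor of more than $2$ between the two networks, and $v$ cannot tell them apart in fewer than $L$ rounds.
\end{proof}

\subsection{Certifying the Diameter}

A \emph{proof-labeling scheme for the gap $(k,k')$} has a deterministic verifier at each vertex, which reads the identifiers and labels of the vertex and its neighbors. If the diameter is at most $k$, some labeling must make all vertices accept. If the diameter is at least $k'$, no labeling may do so.

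\begin{theorem}\label{thm:pls}
Every proof-labeling scheme for the gap $(6L+6,\,10L)$ on $n$-vertex networks has labels of $\Omega(\sqrt{n/L}\,/\log^{3/2}n)$ bits.
\end{theorem}

\begin{proof}
Use the networks for the diameter from Section~\ref{sec:diam}, and write $\bar A=[N]^2\setminus A$. For every $A$, the network $G(A,\bar A)$ has diameter at most $6L+6$. Fix an accepted labeling of it, and record the labels of the terminals and their twins.

Suppose that two sets $A\ne A'$ have the same record, and name them so that $A'\not\subseteq A$. In $G(A,\bar{A'})$, label Alice's vertices as in $G(A,\bar A)$ and Bob's vertices as in $G(A',\bar{A'})$. Every vertex has a view that it accepts. However, the pairs of $A'\setminus A$ are missing, so the diameter is at least $10L$, a contradiction.

Hence there are $2^{N^2}$ distinct records. Each consists of $2|T|=O(N\log n)$ labels, so some label has $\Omega(N/\log n)$ bits.
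\end{proof}

Taking $L$ to be a large constant shows that $\tilde\Omega(\sqrt n)$ bits are needed for every ratio below $5/3$, which matches the scheme of \cite{CPP}.

\end{document}
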